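# The one-loop divergence of Einstein gravity on a four-manifold with boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the logarithmic one-loop divergence of gravity on an arbitrary compact Einstein four-manifold with boundary, for Anderson's conformal boundary conditions and for their one-parameter deformation. This extends the formulae of 't Hooft–Veltman and Christensen–Duff to manifolds with boundary. In contrast with the closed case, the divergence of pure gravity is not a topological invariant.

## §1. Statement of the problem and main results

This paper determines the constant term in the heat trace expansion of linearised gravity on a four-manifold with boundary, under boundary conditions which are both gauge invariant and elliptic. The answer is Theorem 1.4 below. We prove it by reducing the problem to one-dimensional problems at zero frequency.

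Let $(M,g)$ be a smooth compact Riemannian four-manifold with $\operatorname{Ric}=\Lambda g$. We write $n$ for the exterior unit normal to $\partial M$, $\gamma$ for the induced metric and $R_\gamma$ for its scalar curvature. Let $A$ be the second fundamental form, $A^\circ$ its trace-free part and $H=\operatorname{tr}A$, so that $H=3$ for the unit ball.

In the de Donder gauge, the graviton and ghost operators are

$$
P_2h=\nabla^*\nabla h-2\mathring Rh,\qquad P_1\xi=\nabla^*\nabla\xi-\Lambda\xi .
$$

They act on symmetric 2-tensors and on 1-forms respectively. Here $(\mathring Rh)_{\mu\nu}=R_{\mu\rho\nu\sigma}h^{\rho\sigma}$, with the sign convention $\mathring Rg=\operatorname{Ric}$. Put $\beta h=\operatorname{div}h-\frac12\,\mathrm d\operatorname{tr}h$. The linearised mean curvature is

$$
\dot H(h)=\tfrac12\,\partial_n(\operatorname{tr}_\gamma h)-\operatorname{div}_\gamma h(n,\cdot)-\tfrac12Hh(n,n).\tag{1.1}
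$$

We impose the Dirichlet condition on $\xi$. On $h$ we impose, for a fixed $\theta\in\mathbb R$, the conditions $\mathcal B_\theta h=0$ given by

$$
(h|_{T\partial M})^\circ=0,\qquad \dot H(h)+\theta H\operatorname{tr}_\gamma h=0,\qquad \beta h=0\qquad\text{on }\partial M.\tag{1.2}
$$

For $\theta=0$ the first two conditions fix the conformal class and the mean curvature of the boundary. These are the *conformal boundary conditions* of Anderson [An], proposed as a basis for perturbation theory by Witten [Wi]. The conditions with $\theta\ne0$ fix $(\det\gamma)^\theta H$ instead of $H$ and are due to Liu, Santos and Wiseman [LSW].

Let $c(P,\mathcal B)$ denote the coefficient of $t^0$ in the expansion, as $t\to0^+$, of the heat trace of $P$ with boundary conditions $\mathcal B$. Its existence in our case is checked in §2. We study

$$
\alpha_\theta(M):=c(P_2,\mathcal B_\theta)-2\,c(P_1,\mathrm{Dir}).\tag{1.3}
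$$

This number governs the logarithmic divergence of the one-loop partition function $\det P_1/\sqrt{\det P_2}$. In the physics literature it is called the total $\zeta(0)$, with zero modes included.

We first recall what is known.

**Fact 1.1** ([tHV], [CD]). *The interior contribution to (1.3) is*

$$
\frac1{2880\pi^2}\int_M\left(212\,|\mathrm{Rm}|^2-2088\,\Lambda^2\right).\tag{1.4}
$$

*In particular, (1.3) equals $\frac{106}{45}\chi(M)$ on a closed Ricci-flat manifold.*

The last statement expresses the one-loop finiteness of pure gravity. Its fate in the presence of a boundary has been studied since the 1980s, mostly on the flat ball. There Schleich [Sc] found $-278/45$ using only the transverse-traceless modes. Esposito, Kamenshchik, Mishakov and Pollifrone [EKMP] included the gauge and ghost modes, fixed the whole boundary metric, and found $-241/90$ by a mode-by-mode calculation. A general formula along these lines was then obstructed by the following result.

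**Fact 1.2** ([AE], [An]). *The conditions $h|_{T\partial M}=0$, $\beta h|_{\partial M}=0$ violate the Shapiro–Lopatinski condition for $P_2$.*

The resulting problem is reviewed in [EFKK, §9]. Boundary conditions of mixed Dirichlet–Robin type, such as those of [MP], are covered by the formulae of Branson and Gilkey [BG], but they are not fully diffeomorphism invariant. Conditions (1.2) have neither defect.

**Fact 1.3** ([An], [Wi], [LSW]). *Conditions (1.2) are elliptic for $P_2$.*

However, (1.2) contains tangential derivatives and is not self-adjoint in $L^2$, so the formulae of [BG] do not apply. To our knowledge, $\alpha_\theta$ has not been computed before. Our main result is the following.

**Theorem 1.4.** *For every compact Einstein four-manifold with smooth boundary and every $\theta\in\mathbb R$,*

$$
\begin{aligned}
\alpha_\theta(M)={}&-\frac{26}{45}\,\chi(M)+\frac1{120\pi^2}\int_M\left(11\,|\mathrm{Rm}|^2-87\Lambda^2\right)\\
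&+\frac1{360\pi^2}\int_{\partial M}H\left(16H^2-45R_\gamma-3\Lambda-108\,\theta\,|A^\circ|^2\right).
\end{aligned}\tag{1.5}
$$

Theorem 1.4 is proved in §§4–5 by means of the algorithm of §3. Some special cases are listed in Table 1.

| $M$ | $\alpha_\theta(M)$ |
|---|---|
| flat ball $B^4$ | $-\frac{241}{90}$ |
| cap of radius $r$ in the unit sphere $S^4$ | $-\frac{571}{90}+4\cos r-\frac13\cos^3r$ |
| flat $B^2\times T^2$, unit radius | $\frac{2-9\theta}{45\pi^2}\operatorname{Vol}(\partial M)$ |
| flat $B^3\times S^1$, unit radius | $-\frac{13+36\theta}{90\pi^2}\operatorname{Vol}(\partial M)$ |
| Schwarzschild in a cavity, $\theta=0$ | $\frac{212}{45}-\frac{88}{15}x^3+\frac{2x(4-3x)}{45}\left(\frac{2(4-3x)^2}{1-x}-45\right)$ |

**Table 1:** Values of $\alpha_\theta$. In the last row, $x$ is the ratio of the horizon radius to the cavity radius.

The third and fourth entries never vanish together. Rescaling the torus factor therefore gives

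**Corollary 1.5.** *For every $\theta$ there is a compact four-manifold with boundary on whose flat metrics $\alpha_\theta$ is unbounded. Thus none of the conditions (1.2) makes the one-loop divergence of pure gravity topological.*

**Remark 1.6.**

(i) By the Gauss equation, $|A^\circ|^2=2\Lambda+\frac23H^2-R_\gamma$. Hence the boundary integrand in (1.5) depends only on $\gamma$ and $H$. It vanishes on minimal boundaries.

(ii) Our value for the ball coincides with that of [EKMP], although the boundary conditions differ.

(iii) In Appendix B we compute the second row of Table 1 directly. That calculation is not used in the proof and provides an independent check of (1.5).

## §2. The half-line problem and locality

**Lemma 2.1.** *The problem $(P_2+z,\mathcal B_\theta)$ is elliptic with parameter for $z\in\mathbb C\setminus(-\infty,0)$.*

For $\theta=0$, the corresponding parabolic condition was verified by Gianniotis [Gia]. We give a short proof by splitting the half-line problem according to polarisation, as is done for elastic waves in [CFLV, §3].

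*Proof.* Freeze the coefficients at a boundary point and keep the principal parts. The decaying solutions on the half-line $r<0$ are constant tensors multiplied by $e^{i\eta\cdot x+\kappa r}$, where

$$
\kappa^2=|\eta|^2+z,\qquad \operatorname{Re}\kappa>0,\qquad (\eta,z)\ne0 .
$$

The first condition in (1.2) gives $h_{ab}=\phi\,\delta_{ab}$ for tangential indices. Put $u_a=h_{an}$ and $\psi=h_{nn}$. The remaining conditions are equivalent to

$$
3\kappa\phi=2i\,\eta\cdot u,\qquad 2\kappa u=i(\phi+\psi)\eta,\qquad \kappa\psi=0 .
$$

The two components of $u$ orthogonal to $\eta$ decouple, and each contributes a factor $\kappa$ to the determinant. The other three unknowns contribute $\kappa(3\kappa^2+|\eta|^2)$. Up to a constant, the determinant is $\kappa^3(3\kappa^2+|\eta|^2)$, which has no zeros with $\operatorname{Re}\kappa>0$. ∎

We may therefore use the following standard result.

**Fact 2.2** ([Se], [Gr], [Gil, §1.11]). *Let a Laplace-type operator on a compact four-manifold, with differential boundary conditions, be elliptic with parameter as in Lemma 2.1. Then its heat trace has a complete asymptotic expansion in the powers $t^{(j-4)/2}$, $j\geq0$. The $j$th coefficient is the sum of an interior integral, independent of the boundary conditions, and a boundary integral. The integrands are local invariants, polynomial in the jets of the data, of weights $j$ and $j-1$ respectively.*

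Let $\tilde\alpha_\theta(M)$ denote the right-hand side of (1.5), and let $W$ be the Weyl tensor.

**Lemma 2.3.** *There are constants $c_1,\dots,c_5$, depending only on $\theta$, such that*

$$
\alpha_\theta-\tilde\alpha_\theta=\int_{\partial M}\left(c_1H^3+c_2H|A|^2+c_3\operatorname{tr}A^3+c_4\Lambda H+c_5A^{ab}W_{anbn}\right).\tag{2.1}
$$

*Proof.* On an Einstein manifold, the Chern–Gauss–Bonnet formula expresses $\chi(M)$ as $\frac1{32\pi^2}\int_M|\mathrm{Rm}|^2$ plus a boundary integral of weight three. Since

$$
-\frac{26}{45\cdot32}+\frac{11}{120}=\frac{212}{2880},\qquad\frac{87}{120}=\frac{2088}{2880},
$$

the interior part of $\tilde\alpha_\theta$ equals (1.4).

All our data are built from $g$ alone, so the remaining boundary integrand is an $O(3)$-invariant of weight three. By Weyl's theorem it is a combination of complete contractions of $A\otimes A\otimes A$, $A\otimes\mathrm{Rm}$, $\nabla\mathrm{Rm}$ and the tangential Hessian of $A$, with $n$ allowed in any curvature slot; cf. [BG].

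Contractions of $\nabla\mathrm{Rm}$ reduce to components of $\nabla\operatorname{Ric}=0$. Contractions of the Hessian of $A$ are divergences. What remains is spanned by the five terms in (2.1). ∎

It remains to show that $c_1=\dots=c_5=0$.

## §3. Variation of the constant term: an algorithm

Let $M_r$ be an increasing family of compact domains in an Einstein manifold, bounded by parallel hypersurfaces $\Sigma_r$, with $\partial_r=n$. The parameter runs over a compact interval with right endpoint $r_1$, and a prime denotes $\partial_r$. Suppose that a compact Lie group acts isometrically on $M_{r_1}$ and transitively on each $\Sigma_r$.

A *mode* is an irreducible representation $\pi$ of this group, and $d_\pi$ is its dimension. In each mode our equations reduce to finite systems of ordinary differential equations. Dimensions of solution spaces always refer to these systems.

By the elliptic estimates, for all but finitely many modes the boundary value problems under consideration are uniquely solvable at $z=0$ for every $r$, and there are no Killing fields. We discard the exceptional modes.

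Let $C_\pi$ be the eigenvalues of an elliptic Casimir operator, possibly shifted by a constant. For a sequence $G_\pi$, put

$$
\mathcal R[G]:=\operatorname*{Res}_{\sigma=0}\ \sum_\pi d_\pi G_\pi C_\pi^{-\sigma}.
$$

Omitting finitely many terms does not change $\mathcal R[G]$.

### §3.1. Reduction to zero frequency

Let $(P,\mathcal B)$ be $(P_2,\mathcal B_\theta)$ or $(P_1,\mathrm{Dir})$. In each mode choose a basis of smooth solutions of $Pu=0$ on $M_{r_1}$. Let $F_\pi(r)$ be the determinant of their boundary data $\mathcal Bu$ on $\Sigma_r$, taken in frames parallel along the normals.

**Lemma 3.1.** *On $M_r$ we have $\partial_r\,c(P,\mathcal B)=-\mathcal R[F'/F]$.*

The proof uses the determinant formulae of Forman [Fo] and Burghelea–Friedlander–Kappeler [BFK] in differentiated form. A related method of extracting $\zeta(0)$ from radial solutions is due to Barvinsky, Kamenshchik and Karmazin [BKK].

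*Proof.* For large $z>0$, let $R_{\mathcal B}$ and $R_{\rm Dir}$ be the inverses of $P+z$ on $M_r$ with the indicated boundary conditions. Let $\mathcal K$ be the Poisson operator of the Dirichlet problem, and put

$$
\mathcal N=\nabla_n\mathcal K,\qquad Q=\mathcal B\mathcal K,\qquad T=\mathcal N+Q^{-1}Q'.
$$

Fix $N$ so large that all the operators under the traces below are of trace class.

We have $R_{\mathcal B}-R_{\rm Dir}=-\mathcal KQ^{-1}\mathcal BR_{\rm Dir}$ and $\partial_z\mathcal K=-R_{\rm Dir}\mathcal K$. Cyclicity of the trace, applied in each mode, gives

$$
\operatorname{Tr}\partial_z^N(R_{\mathcal B}-R_{\rm Dir})=\operatorname{Tr}\partial_z^N(Q^{-1}\partial_zQ).\tag{3.1}
$$

Let $\lambda_j,\varphi_j$ be the Dirichlet eigenvalues and normalised eigenfunctions. Hadamard's formula reads $\lambda_j'=-\|\nabla_n\varphi_j\|^2_{L^2(\Sigma_r)}$, while Green's formula gives

$$
\partial_z\mathcal N=\mathcal K^*\mathcal K=\sum_j\frac{\langle\,\cdot\,,\nabla_n\varphi_j\rangle\nabla_n\varphi_j}{(\lambda_j+z)^2}.
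$$

Hence $\partial_r\operatorname{Tr}\partial_z^NR_{\rm Dir}=\operatorname{Tr}\partial_z^{N+1}\mathcal N$. In each mode, $\partial_r\operatorname{tr}(Q^{-1}\partial_zQ)=\partial_z\operatorname{tr}(Q^{-1}Q')$. Together with (3.1), this yields

$$
\partial_r\operatorname{Tr}\partial_z^NR_{\mathcal B}=\operatorname{Tr}\partial_z^{N+1}T.\tag{3.2}
$$

The Dirichlet-to-Neumann map $\mathcal N$ is a classical pseudodifferential operator with parameter [BFK]. By Lemma 2.1, so is $T$, locally uniformly in $r$. Let $\tau_j(x,\eta,z)$, $j\le1$, be the traces of the homogeneous components of its symbol, where $z$ has weight two. They are smooth for $z\ge0$, $(\eta,z)\ne0$.

In the expansion of the right-hand side of (3.2) as $z\to+\infty$, the power $z^{-N-1}$ comes from $\tau_{-3}$ alone. The integral $I=\int_{|\eta|<L}\tau_{-3}\,\mathrm d\eta$ depends only on $L/\sqrt z$, so $z\,\partial_zI=-\frac12L\,\partial_LI$. Letting $L\to\infty$, we obtain

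$$
\int_{\mathbb R^3}\partial_z\tau_{-3}\,\mathrm d\eta=-\frac1{2z}\int_{|\eta|=1}\tau_{-3}(x,\eta,0)\,\mathrm dS.
$$

The term in question is therefore $-\frac12\operatorname{res}(T|_{z=0})\,\partial_z^Nz^{-1}$, where $\operatorname{res}$ is the noncommutative residue. Here $T|_{z=0}$ is defined off the exceptional modes, and its symbol is obtained by setting $z=0$.

On the other hand, $\operatorname{Tr}\partial_z^NR_{\mathcal B}$ is the Laplace transform of $(-t)^N$ times the heat trace. Its $z^{-N-1}$ term is thus $c(P,\mathcal B)\,\partial_z^Nz^{-1}$. Integrating (3.2) in $r$ and comparing coefficients, we find

$$
\partial_rc(P,\mathcal B)=-\tfrac12\operatorname{res}(T|_{z=0}).
$$

By [Wo], $\frac12\operatorname{res}T=\operatorname{Res}_{\sigma=0}\operatorname{Tr}(TC^{-\sigma})$ for every positive elliptic operator $C$ of order two.

Finally, let $\Psi(r)$ be the matrix of boundary values of the chosen basis. In the mode $\pi$ we have $\mathcal N=\Psi'\Psi^{-1}$ and $F_\pi=\det(Q\Psi)$, so $\operatorname{tr}T=F_\pi'/F_\pi$. ∎

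### §3.2. Elimination of the ghosts

On an Einstein manifold,

$$
\beta P_2=P_1\beta,\qquad \beta(\mathcal L_\xi g)=-P_1\xi,\qquad P_2(\mathcal L_\xi g)=\mathcal L_{P_1\xi}\,g,\tag{3.3}
$$

and the linearised Einstein equation is $P_2h+\mathcal L_{\beta h}g=0$.

Let $\mathcal Gh$ denote the first two boundary quantities in (1.2). Then $\mathcal G(\mathcal L_\xi g)$ depends only on the boundary value of $\xi$. Indeed, if this value is $X+un$ with $X$ tangential, and $H$ is constant, then

$$
(\mathcal L_\xi g)|_{T\Sigma_r}=\mathcal L_X\gamma+2uA,\qquad\dot H(\mathcal L_\xi g)=-\Delta_\gamma u-(|A|^2+\Lambda)u.\tag{3.4}
$$

Let $n_2$ and $n_1$ be the numbers of components of a symmetric 2-tensor and of a 1-form in the mode $\pi$. The algorithm is as follows.

**Step 1:** *Gravitons.* Find $n_2-2n_1$ smooth solutions $k_i$ of the linearised Einstein equation on $M_{r_1}$, in any gauge, which are linearly independent modulo tensors $\mathcal L_\xi g$.

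**Step 2:** *The determinant.* Form the square matrix whose columns are $\mathcal G(\mathcal L_\xi g)$, for a basis of boundary values of $\xi$, and the $\mathcal Gk_i$. Call its determinant $E_\pi(r)$. If $E_\pi\neq0$, the independence required in Step 1 is automatic.

**Step 3:** *Summation.* Compute $\mathcal R[E'/E]$.

**Lemma 3.2.** *We have $\partial_r\alpha_\theta(M_r)=-\mathcal R[E'/E]$.*

*Proof.* Let $\mathcal H$ and $\mathcal V$ be the solution spaces of $P_2$ and $P_1$ in the given mode. They have dimensions $n_2$ and $n_1$. Let $F^{(2)}$ and $F^{(1)}$ be the corresponding determinants from §3.1.

By (3.3), $\beta$ maps $\mathcal H$ to $\mathcal V$. This map is onto, since the data (1.2) can be prescribed arbitrarily and elements of $\mathcal V$ are determined by their boundary values. Its kernel $\mathcal H_0$ therefore has dimension $n_2-n_1$.

Replace each $k_i$ by $k_i+\mathcal L_{\zeta_i} g$, where $P_1\zeta_i=\beta k_i$. This puts $k_i$ into $\mathcal H_0$ and does not change $E$. If $\xi_j$ is a basis of $\mathcal V$, the tensors $\mathcal L_{\xi_j}g$ and $k_i$ then form a basis of $\mathcal H_0$. Complete it to a basis of $\mathcal H$ by tensors $h_j$ with $\beta h_j=\xi_j$.

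In this basis the matrix of $\mathcal B_\theta=(\mathcal G,\beta)$ is block triangular. Its diagonal blocks have determinants $EF^{(1)}$ and $F^{(1)}$. Hence $F^{(2)}=\mathrm{const}\cdot E\,(F^{(1)})^2$, and the claim follows from Lemma 3.1 and (1.3). ∎

## §4. Two model geometries: invariant subspaces

Let $N_r$ be a cap of radius $r<\pi/2$ in the unit two-sphere, with metric $g_N=\mathrm dr^2+f^2\mathrm d\tau^2$, where $f=\sin r$. We take

$$
M_r=N_r\times S^2,\qquad g=g_N+\rho^2g_{S^2},\qquad\rho=\cos r\ \text{ or }\ \rho=1 .
$$

These are domains in $S^4$ and in $S^2\times S^2$ respectively. Put

$$
a=f'/f,\qquad b=\rho'/\rho,\qquad s=a-b,\qquad\epsilon=1+ab,\qquad K=\rho^{-2}.
$$

In the first model $\epsilon=0$. In the second, $b=0$ and $\epsilon=1$. In both, $A=\operatorname{diag}(a,b,b)$ and

$$
\begin{gathered}
b\epsilon=0,\qquad b'=bs,\qquad s'=-s(2b+s)-\epsilon,\\
H=3b+s,\qquad K=1+b^2=\epsilon-bs,\qquad\Lambda=1-2ab=\epsilon-3ab.
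\end{gathered}\tag{4.1}
$$

The modes are $e^{im\tau}Y$, where $m\in\mathbb Z$ and $Y$ is a spherical harmonic of degree $\ell$, so that $d_\pi=2\ell+1$. From now on,

$$
p=m/f,\qquad\mu^2=(\ell-1)(\ell+2)K,\qquad\kappa^2=p^2+\mu^2,\qquad v=\mu^2/\kappa^2 .
$$

For each fixed $r$ we use $C_\pi=\kappa^2$.

### §4.1. The modes with $\ell\le1$

Here $(n_2,n_1)=(4,2)$ or $(8,4)$, so there are no gravitons. By (3.4), $E$ is a polynomial in $m$, and $E'/E$ is rational in $m$. After the terms with $\pm m$ are combined, only even powers of $m$ occur in the expansion at infinity. These modes therefore contribute nothing to $\mathcal R[E'/E]$.

### §4.2. Gravitons for $\ell\ge2$

Now $(n_2,n_1)=(10,4)$, and we need two gravitons. Let $\Omega\propto e^{im\tau}$ be the smooth nonzero solution on $N_{r_1}$ of

$$
\Delta_N\Omega-2b\,\Omega'=\mu^2\Omega.\tag{4.2}
$$

Then $w=\Omega'/\Omega$ is positive, by the maximum principle, and satisfies

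$$
w'+w^2+(s-b)w=\kappa^2.\tag{4.3}
$$

Put $S=2\nabla_N^2\Omega-(\Delta_N\Omega)g_N$ and $\phi=\Delta_N\Omega+2\Omega$, so that $\operatorname{div}_NS=\mathrm d\phi$. The tensors

$$
k_{\rm ax}=*\mathrm d\Omega\odot*\mathrm dY,\qquad k_{\rm pol}=SY+\phi Y\rho^2g_{S^2}\tag{4.4}
$$

solve the linearised Einstein equation. Here the Hodge stars are those of $N_{r_1}$ and of $S^2$. These are the classical axial and polar waves, cf. [Mu]; we verify the equation in Appendix A.

The two waves have opposite parity under the antipodal map of $S^2$. Hence the matrix of Step 2 splits into two blocks and $E=E_{\rm ax}E_{\rm pol}$.

We write $\doteq$ for equality up to a nonzero constant, which may depend on the mode, and fixed powers of $f$ and $\rho$. Such factors add to $E'/E$ a function independent of the mode. By Lemma 5.1 below, this does not affect $\mathcal R$.

### §4.3. First invariant subspace: axial waves

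The axial boundary tensors are spanned by $\mathrm d\tau\odot*\mathrm dY$ and $\mathcal L_{*\mathrm dY}g_{S^2}$. The only axial gauge column comes from the vector field $e^{im\tau}*\nabla_{S^2}Y$, and its second entry is $\rho^2$. The column of $k_{\rm ax}$ is $(f\Omega',0)$. Therefore

$$
E_{\rm ax}\doteq w\,\Omega.\tag{4.5}
$$

### §4.4. Second invariant subspace: polar waves

Suppressing the factor $e^{im\tau}$, write a polar boundary tensor as

$$
\gamma_1Yf^2\mathrm d\tau^2+\gamma_2Y\rho^2g_{S^2}+\gamma_3\,\mathrm d\tau\odot\mathrm dY+\gamma_4\nabla_{S^2}^2Y .
$$

Its trace-free part is determined by $(\gamma_1-\gamma_2,\gamma_3,\gamma_4)$.

The two tangential gauge columns come from $Y\partial_\tau$ and $\nabla_{S^2}Y$. In the rows $\gamma_3,\gamma_4$ they form a triangular block with determinant $\doteq1$. The other two columns come from the normal displacement and from $k_{\rm pol}$, and they vanish in these rows.

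For the last two columns, $\operatorname{tr}_\gamma h=(\gamma_1-\gamma_2)+3\gamma_2$. It therefore remains to compute a $2\times2$ determinant with rows

$$
\gamma_1-\gamma_2,\qquad\dot H+3\theta H\gamma_2 .
$$

By (3.4) and (4.1), the unit normal displacement has

$$
\gamma_1-\gamma_2=2s,\qquad\gamma_2=2b,\qquad\dot H=J:=\kappa^2+\epsilon-as.\tag{4.6}
$$

For $k_{\rm pol}$, let $e=f^{-1}\partial_\tau$. Equation (4.2) gives

$$
\begin{gathered}
S_{nn}=-S_{ee}=(2p^2+\mu^2-2sw)\Omega,\qquad S_{ne}=2ip(w-a)\Omega,\\
\phi=(\mu^2+2+2bw)\Omega,\qquad\phi'=\left(2bp^2+(\mu^2+2K)w\right)\Omega .
\end{gathered}
$$

The normal component of $\operatorname{div}_NS=\mathrm d\phi$ reads $S_{nn}'+2aS_{nn}+ipS_{ne}=\phi'$. Substituting it into (1.1), we get

$$
\begin{aligned}
\dot H(k_{\rm pol})&=\tfrac12\phi'-\tfrac12ipS_{ne}+\left(\tfrac a2-b\right)S_{nn}\\
&=\left[\left(J+bs-\tfrac12\mu^2\right)w-b\kappa^2+\tfrac12a\mu^2\right]\Omega .
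\end{aligned}
$$

Divide this column by $\Omega$ and subtract $w$ times the column (4.6). The result is

$$
\begin{gathered}
\gamma_1-\gamma_2=-2(\kappa^2+1+bw),\qquad\gamma_2=\mu^2+2,\\
\dot H=\left(bs-\tfrac12\mu^2\right)w-b\kappa^2+\tfrac12a\mu^2 .
\end{gathered}
$$

Combining this with (4.5) and (4.6), we obtain

**Lemma 4.1.** *For $\ell\ge2$ we have $E\doteq\Omega^2wD$, where*

$$
\begin{aligned}
D={}&(\kappa^2+1+bw)(J+6\theta Hb)\\
&+s\left[\left(bs-\tfrac12\mu^2\right)w-b\kappa^2+\tfrac12a\mu^2+3\theta H(\mu^2+2)\right].
\end{aligned}
$$

As $\kappa\to\infty$ we have $w\sim\kappa$ and $D\sim\kappa^4$, see §5. Thus $E\ne0$ for all but finitely many modes, which completes Steps 1 and 2.

## §5. Summation over the modes

Let $V=\operatorname{Vol}(\Sigma_r)=8\pi^2f/K$. Define a linear functional on polynomials in $v$ by $\langle v^k\rangle=\sqrt\pi\,k!/(2\Gamma(k+\frac32))$, so that

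$$
\langle1\rangle=1,\quad\langle v\rangle=\tfrac23,\quad\langle v^2\rangle=\tfrac8{15},\quad\langle v^3\rangle=\tfrac{16}{35},\quad\langle v^4\rangle=\tfrac{128}{315}.
$$

In this section, $\mathcal R$ refers to the modes with $\ell\ge2$.

**Lemma 5.1.** *Let $G=\sum_{j=-1}^3G_j(v)\kappa^{-j}+O(\kappa^{-4})$, where the $G_j$ are polynomials and $G_{-1}$ is constant. Then*

$$
\mathcal R[G]=\frac V{4\pi^2}\left(\langle G_3\rangle-\frac56KG_1(0)-\frac{11}{60}K^2G_{-1}\right).\tag{5.1}
$$

*Proof.* The remainder is summable and contributes no pole.

The heat trace of the unit two-sphere is $t^{-1}+\frac13+\frac t{15}+\dots$. Shifting the eigenvalues by $2$ and removing $\ell=0,1$, we obtain

$$
\sum_{\ell\ge2}(2\ell+1)e^{-t\mu^2}\sim\frac1{Kt}-\frac53+\frac{11}{15}Kt+\dots
$$

This expansion contains only integer powers of $t$ and may be differentiated. Also, $\sum_me^{-tp^2}=f\sqrt{\pi/t}+O(t^\infty)$.

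By the Mellin transform, $\mathcal R[v^k\kappa^{-j}]$ equals $1/\Gamma(k+j/2)$ times the coefficient of $t^{-k-j/2}$ in $\sum d_\pi\mu^{2k}e^{-t\kappa^2}$. This gives:

- $0$ for even $j$, and for $j=1$, $k\ge1$;
- $2fK^{-1}\langle v^k\rangle$ for $j=3$;
- $-\frac53f$ for $j=1$, $k=0$;
- $-\frac{11}{30}fK$ for $j=-1$, $k=0$.

Since $2f/K=V/4\pi^2$, formula (5.1) follows. ∎

By Lemma 4.1,

$$
\mathcal R[E'/E]=\mathcal R[2w]+\mathcal R[(\log wD)'].\tag{5.2}
$$

We treat the two terms in turn. We shall use

$$
\kappa'=-(a-sv)\kappa,\qquad v'=2sv(1-v),\tag{5.3}
$$

and the operator $\mathcal Dq:=q'+Hq$, which satisfies $(Vq)'=V\mathcal Dq$. By (4.1),

$$
\begin{gathered}
\mathcal D(b^3)=3b^4+4b^3s,\qquad\mathcal D(b^2s)=b^3s+2b^2s^2,\qquad\mathcal D(bs^2)=-b^2s^2,\\
\mathcal D(s^3)=-3bs^3-2s^4-3s^2\epsilon,\qquad\mathcal D(s\epsilon)=-\epsilon^2 .
\end{gathered}\tag{5.4}
$$

### §5.1. The first term

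As a positive solution of (4.3), $w$ has the Liouville–Green expansion $w\sim\kappa+\sum_{j\ge0}w_j\kappa^{-j}$. The expansion is uniform in $v\in[0,1]$, locally uniform in $r$, and may be differentiated in $r$. Substituting it into (4.3) and using (5.3), we get $w_0=b-\frac12sv$ and

$$
-2w_{j+1}=\sum_{i=0}^jw_iw_{j-i}+w_j'+\big(s-b+j(a-sv)\big)w_j .
$$

This recursion yields

$$
\begin{aligned}
w_1={}&-bs\left(1+\tfrac14v\right)+s^2\left(\tfrac12v-\tfrac58v^2\right)-\tfrac14\epsilon v,\\
w_2={}&bs^2\left(1-\tfrac98v^2\right)+s^3\left(-\tfrac12v+\tfrac94v^2-\tfrac{15}8v^3\right)+s\epsilon\left(v-\tfrac98v^2\right),\\
-2w_3={}&b^2s^2\left(\tfrac12v+\tfrac{19}{16}v^2\right)+bs^3\left(2-\tfrac52v-\tfrac{25}2v^2+\tfrac{221}{16}v^3\right)\\
&+s^4\left(-v+\tfrac{47}4v^2-\tfrac{221}8v^3+\tfrac{1105}{64}v^4\right)\\
&+s^2\epsilon\left(\tfrac{11}2v-\tfrac{75}4v^2+\tfrac{221}{16}v^3\right)+\epsilon^2\left(-v+\tfrac{19}{16}v^2\right).
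\end{aligned}
$$

In particular, $w_1|_{v=0}=-bs$ and

$$
\langle-2w_3\rangle=\tfrac{29}{30}b^2s^2-\tfrac2{105}bs^3-\tfrac4{315}s^4-\tfrac2{105}s^2\epsilon-\tfrac1{30}\epsilon^2 .
$$

Lemma 5.1 and (5.4) now give

$$
\begin{aligned}
-\mathcal R[2w]&=\frac V{\pi^2}\left(\tfrac34b^2s^2+\tfrac1{12}\epsilon^2+\tfrac1{630}\mathcal D(s^3)\right)\\
&=\frac V{\pi^2}\,\mathcal D\left(-\tfrac34bs^2+\tfrac1{630}s^3-\tfrac1{12}s\epsilon\right).
\end{aligned}\tag{5.5}
$$

### §5.2. The second term

Inserting the expansion of $w$ into Lemma 4.1, we find

$$
D\kappa^{-4}=1+w_0\kappa^{-1}+(w_0^2+q)\kappa^{-2}+(w_0w_1+\tilde q)\kappa^{-3}+O(\kappa^{-4}),
$$

where

$$
\begin{aligned}
q&=2\epsilon-b^2-3bs-s^2+\tfrac12s(b+s)v+3\theta H(2b+sv),\\
\tilde q&=-b^2s+6\theta Hb^2 .
\end{aligned}
$$

Hence $\log wD=5\log\kappa+\Phi$, where $\Phi\sim\sum_{j\ge1}\Phi_j\kappa^{-j}$ and

$$
\Phi_1=2w_0,\qquad\Phi_3=w_2+\tilde q-w_0q-\tfrac13w_0^3 .
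$$

The required averages are

$$
\begin{aligned}
\langle w_2\rangle&=\tfrac25bs^2+\tfrac1{105}s^3+\tfrac1{15}s\epsilon,\\
\langle w_0q\rangle&=-b^3-\tfrac73b^2s+\tfrac15bs^2+\tfrac15s^3-\tfrac23s\epsilon+\theta H\left(6b^2-\tfrac45s^2\right),\\
\langle w_0^3\rangle&=b^3-b^2s+\tfrac25bs^2-\tfrac2{35}s^3 .
\end{aligned}
$$

Moreover, $-\frac56K\Phi_1|_{v=0}=\frac53b^2s$.

The derivative $(\log\kappa)'$ has order zero, so it does not contribute to (5.1). We also have $\mathcal R[\Phi']=(\mathcal R[\Phi])'$. This follows from (5.1), (5.3), the identity $(2k+2)\langle v^k\rangle=(2k+3)\langle v^{k+1}\rangle$, and $VK=8\pi^2f$. Therefore

$$
-\mathcal R[(\log wD)']=-\frac V{4\pi^2}\,\mathcal D\left(\tfrac23b^3+\tfrac{10}3b^2s+\tfrac1{15}bs^2-\tfrac6{35}s^3+\tfrac{11}{15}s\epsilon+\tfrac45\theta Hs^2\right).\tag{5.6}
$$

Combining Lemma 3.2, §4.1, (5.2), (5.5) and (5.6), we arrive at

**Lemma 5.2.** *In both models,*

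$$
\partial_r\alpha_\theta(M_r)=\frac V{360\pi^2}\,\mathcal D\left(-60b^3-300b^2s-276bs^2+16s^3-96s\epsilon-72\theta Hs^2\right).\tag{5.7}
$$

### §5.3. Proof of Theorem 1.4

We first evaluate $\partial_r\tilde\alpha_\theta(M_r)$. We have $|\mathrm{Rm}|^2=24$ on $S^4$ and $|\mathrm{Rm}|^2=8$ on $S^2\times S^2$. Thus, by (5.4),

$$
3\left(11|\mathrm{Rm}|^2-87\Lambda^2\right)=-1557a^2b^2+3\epsilon^2=\mathcal D\left(-519\,b(b+s)^2-3s\epsilon\right).
$$

Since $R_\gamma=2K$ and $|A^\circ|^2=\frac23s^2$, the boundary integrand in (1.5) equals

$$
459b^3+738b^2s+243bs^2+16s^3-93s\epsilon-72\theta Hs^2 .
$$

Adding $-519\,b(b+s)^2-3s\epsilon$ to this gives exactly the polynomial in (5.7). Hence $\alpha_\theta-\tilde\alpha_\theta$ is independent of $r$ in both models. In other words, the integrand $\mathcal P$ of (2.1) satisfies $\mathcal D\mathcal P=0$.

On $S^4$ we have $W=0$ and $\Lambda=-3ab$, so $\mathcal P$ is a cubic form in $(b,s)$. The ratio $b/s$ is not constant, and by (5.4) the operator $\mathcal D$ is injective on such forms. Therefore $\mathcal P=0$ as a polynomial:

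$$
(a+2b)\left(c_1(a+2b)^2+c_2(a^2+2b^2)-3c_4ab\right)+c_3(a^3+2b^3)=0 .
$$

Setting $a=-2b$ gives $c_3=0$. The three quadratic forms in the bracket are linearly independent, so $c_1=c_2=c_4=0$.

On $S^2\times S^2$ we are left with $\mathcal P=\frac23c_5s\epsilon$. Since $\mathcal D(s\epsilon)=-1$, we get $c_5=0$. By Lemma 2.3, $\alpha_\theta=\tilde\alpha_\theta$ on every compact Einstein four-manifold with boundary. ∎

## Appendix A. Verification of the gravitons

We use the standard form of the linearised Einstein equation on a warped product over $S^2$ in the Regge–Wheeler gauge, see [GS], [Mu]. Derivatives in this appendix are taken on $N_{r_1}$, and $\ell\geq2$.

An axial tensor $\omega\odot*\mathrm dY$ is a solution if

$$
\operatorname{div}\omega=0,\qquad *\mathrm d\left(\rho^4*\mathrm d(\rho^{-2}\omega)\right)=(\ell-1)(\ell+2)\,\omega .
$$

For $\omega=*\mathrm d\Omega$ the first equation is trivial. The second holds because (4.2) can be written as $\rho^4\operatorname{div}(\rho^{-2}\nabla\Omega)=(\ell-1)(\ell+2)\Omega$.

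For the polar tensor, put $\psi=\log\rho$. Use a complex null frame $e_\pm$ with $g_N(e_+,e_-)=1$, and denote derivatives of functions along it by subscripts. For trace-free $S$, the Einstein equation reduces to $\operatorname{div}S=\mathrm d\phi$, the equation

$$
(\nabla_++3\psi_+)\phi_+=\psi_-\nabla_+S_{++}+\left(1-\Lambda+K+\tfrac12\mu^2\right)S_{++},\tag{A.1}
$$

and its counterpart with $+$ and $-$ interchanged. The remaining components follow from these and the Bianchi identity.

In both models,

$$
\nabla_+\psi_+=-\psi_+^2,\qquad\nabla_+\psi_-=ab-\psi_+\psi_-,\qquad2\psi_+\psi_-=b^2,\qquad\epsilon\psi_\pm=0 .
$$

We have $S_{++}=2\nabla_+\Omega_+$ and, by (4.2), $\phi=(\mu^2+2)\Omega+2\psi_+\Omega_-+2\psi_-\Omega_+$. Differentiating and using (4.2) again gives

$$
\phi_+=\mu^2(\Omega_+-\psi_+\Omega)+\psi_-S_{++}+2\epsilon\,\Omega_+ .
$$

Applying $\nabla_++3\psi_+$, we obtain $\psi_-\nabla_+S_{++}+(\frac12\mu^2+ab+b^2+\epsilon)S_{++}$. By (4.1), this is the right-hand side of (A.1).

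## Appendix B. An example: spherical caps

We apply the algorithm of §3 to caps in $S^4$, with $g=\mathrm dr^2+\sin^2r\,g_{S^3}$. Put $x=\cos r$. The modes are the scalar, transverse vector and transverse-traceless harmonics on $S^3$. They are labelled by an integer $j$ and have total multiplicities $j^2$, $2(j^2-1)$ and $2(j^2-4)$ respectively. Within each type, $C_\pi=j^2+\mathrm{const}$.

The scalar and vector modes contain no gravitons. By (3.4), up to constants and fixed powers of $\sin r$, their determinants are $j^2-4+18\theta x^2$ and $1$. Only even powers of $j$ occur, so these modes contribute no residue.

In a transverse-traceless mode $Y$, the graviton is $u(r)\sin^2r\;Y$, where

$$
u''+3\cot r\;u'=\frac{j^2-1}{\sin^2r}\,u .
$$

The regular solution is $u=(j+x)\tan^j(r/2)/\sin r$, and $E=u$. The coefficient of $j^{-1}$ in $2(j^2-4)u'/u$ is $(\frac23x^3-8x)'$. Lemma 3.2 therefore gives

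$$
\alpha_\theta=\mathrm{const}+4x-\tfrac13x^3 .
$$

On the hemisphere $A=0$, so the boundary contribution vanishes, and (1.4) shows that the constant is $-571/90$.

On the other hand, formula (1.5) gives

$$
-\frac{26}{45}-\frac{519}{60}\left(\frac23-x+\frac{x^3}3\right)+\frac{x\,(153x^2-279)}{60}=-\frac{571}{90}+4x-\frac{x^3}3 .
$$

The two calculations agree.
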